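# Exact phase shifts of Dirac fermions scattered by spherical massive bodies and their determination from the scattering intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radial Dirac equations in the Schwarzschild field are solved by convergent series of Whittaker functions. These give the exact phase shifts of fermions scattered by a reflecting sphere of any radius $R>2M$, with no undetermined phases. For massive fermions it is proved that the unpolarized intensity at one energy, known on any interval of angles, determines all the phase shifts together with the mass, radius and reflection coefficient of the body. The same data distinguish such a body from a black hole and from a transparent star, and determine the interior metric of the latter. The uniqueness fails for massless fermions.

## 1 Introduction

The scattering of waves by Schwarzschild black holes is a classical subject [1]. For massive Dirac fermions it has been treated by numerical integration [2] and by approximate analytic solutions [3]. For bodies without a horizon, much of the work concerns scalar waves [4–6]. The fermion problem was taken up by Cotăescu and Sporea [7], who derived closed formulas for the phase shifts of a totally reflecting sphere from the asymptotic solutions of Ref. [3]. Their formulas do not involve the radius of the sphere, and they contain one undetermined phase $\alpha_\kappa$ in every partial wave.

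The first purpose of this paper is to remove both limitations. We obtain the exact phase shifts for every radius $R>2M$, every energy above threshold and every reflection coefficient (Theorem 1).

The second purpose is to find how much of the body can be seen in the scattering. Uniqueness theorems at fixed energy for Dirac fields on black hole backgrounds [8,9] use complex scattering coefficients as data. The unpolarized intensity contains less information, being one real function built from two complex amplitudes. For short-range forces it does not fix the phase shifts, as the ambiguities of Minami [10] and Gersten [11] show (see also [12]). We prove that in a Schwarzschild exterior it does fix them, and with them the target, provided the fermion is massive (Theorem 3).

Several of our tools are borrowed. Series of confluent hypergeometric functions for black hole equations go back to Leaver [13]. Using a known wave as a phase reference underlies Coulomb–nuclear interference [14] and phaseless scattering with background potentials [15]. The new point is that the first two orders of the gravitational forward singularity have different spin structures. They act as two independent reference waves, so that a single intensity fixes both amplitudes.

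The second section constructs the exact radial solutions and the third recalls the partial wave analysis. The phase shifts are derived in the fourth section, and the small-angle intensity and polarization in the fifth. The sixth section treats the determination of the target. Technical proofs are given in the appendices. We use $G=c=\hbar=1$ and, where possible, the notation of Ref. [7]. Throughout, $M>0$ and $E>m\ge0$ are fixed, and the constants in $O(\cdot)$ may depend on them and on the target.

## 2 Exact Dirac spinors in Schwarzschild's geometry

Let $r_0=2M$ and $w=(1-r_0/r)^{1/2}$. In the Cartesian gauge, the radial functions of a fermion of mass $m$ and energy $E$ satisfy [3]

$$w^2\frac{df^\pm}{dr}\pm\frac{\kappa w}{r}f^\pm=(mw\pm E)f^\mp ,\tag{1}$$

where $\kappa=l$ or $\kappa=-l-1$ is a nonzero integer. We introduce

$$F=f^-+if^+,\qquad G=f^--if^+,\qquad J=2\,\Im(f^{+*}f^-)=\tfrac12\left(|F|^2-|G|^2\right).\tag{2}$$

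The outward current $J$ is independent of $r$. For $Y=(F/w,\,G)^T$ the square roots disappear from Eq. (1), which becomes

$$\frac{dY}{dr}=\left(\mathsf A+\frac{\mathsf B_0}{r}+\frac{\mathsf B_1}{r-r_0}\right)Y,\tag{3}$$

with

$$\mathsf A=i\begin{pmatrix}E&m\\-m&-E\end{pmatrix},\quad \mathsf B_0=\begin{pmatrix}\frac12&0\\ \kappa&0\end{pmatrix},\quad \mathsf B_1=\begin{pmatrix}ir_0E-\frac12&\kappa+ir_0m\\0&-ir_0E\end{pmatrix}.$$

The parameters we need are

$$p=\sqrt{E^2-m^2},\qquad q=\frac Mp(2p^2+m^2),\qquad \lambda=\frac{MmE}{p}.\tag{4}$$

Since $\mathsf A^2=-p^2$, the matrix $\Pi=(ip+\mathsf A)/2ip$ is a projector. Its range is spanned by $c_0=(E+p,-m)^T$. With $\mathsf B=\mathsf B_0+\mathsf B_1$ we have ${\rm tr}\,\Pi\mathsf B=iq$, and hence $\Pi\mathsf B\Pi=iq\Pi$.

Substituting the formal series $Y=e^{ipr}r^{iq}\sum_{k\geq0} c_kr^{-k}$ in Eq. (3) gives

$$(ip-\mathsf A)c_{k+1}=(k-iq+\mathsf B)c_k+\mathsf B_1s_k,\qquad s_k=\sum_{j<k}r_0^{k-j}c_j .\tag{5}$$

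Projecting with $1-\Pi$ and $\Pi$, we obtain for $k\ge1$ the explicit recurrence

$$(1-\Pi)c_k=\frac{(k-1-iq+\mathsf B)c_{k-1}+\mathsf B_1s_{k-1}}{2ip},\qquad \Pi c_k=-\frac1k\,\Pi\left[\mathsf B(1-\Pi)c_k+\mathsf B_1s_k\right].\tag{6}$$

The formal series need not converge, but it can be rearranged into a convergent one. Define

$$b_0=c_0,\qquad b_j=\sum_{k=1}^j\binom{j-1}{k-1}\frac{(-2ip)^k}{k!}\,c_k\quad(j\ge1),\tag{7}$$

$$\begin{pmatrix}X_1(r)\\X_2(r)\end{pmatrix}=\sum_{j=0}^\infty j!\,b_j\,W_{-j,\frac12}(-2ipr),\tag{8}$$

where $W$ is the Whittaker function. In Appendix A we prove that for every $r>r_0$ the $j$-th term of this series is

$$O\big(e^{-\gamma\sqrt j}\big)\quad\text{for any}\quad\gamma<2\sqrt p\,\big(\sqrt r-\sqrt{r_0}\big),\tag{9}$$

with a constant depending on $\kappa$. We also prove there that $r^{iq}X$ solves Eq. (3) and that $e^{-ipr}X\to c_0$ at infinity.

Consequently Eq. (1) has the exact outgoing solution $h=(h^+,h^-)^T$ given by

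$$\begin{pmatrix}F_h\\G_h\end{pmatrix}=i\sqrt{\frac{2}{E+p}}\;e^{-ipM}(2pr)^{iq}\begin{pmatrix}wX_1\\X_2\end{pmatrix}.\tag{10}$$

Its current is $J=2p$. Since Eq. (1) is real, $h^*$ is the incoming solution.

## 3 Partial wave analysis

It is convenient to use also the isotropic radius $\rho$, in which

$$ds^2=w^2dt^2-\Omega^2d\vec x^{\,2},\qquad \Omega=\frac r\rho=\Big(1+\frac M{2\rho}\Big)^2,\qquad w=\frac{2\rho-M}{2\rho+M}.\tag{11}$$

The radial equations then read

$$\frac{df^\pm}{d\rho}\pm\frac\kappa\rho f^\pm=\pm V_\pm f^\mp,\qquad V_\pm=\Omega\Big(\frac Ew\pm m\Big).\tag{12}$$

In this form they hold for any static spherically symmetric metric $w^2dt^2-\Omega^2d\vec x^{\,2}$ [3].

With $\Theta=p\rho+q\ln2p\rho$, the solution (10) behaves as $h\sim e^{i\Theta}(\sqrt{E+m},\,i\sqrt{E-m})^T$. The phase shifts are defined by

$$\begin{pmatrix}f^+\\f^-\end{pmatrix}\propto h^*-(-1)^lS_\kappa h\ \propto\ \begin{pmatrix}\sqrt{E+m}\,\sin\\ \sqrt{E-m}\,\cos\end{pmatrix}\Big(\Theta-\frac{\pi l}2+\delta_\kappa\Big),\qquad S_\kappa=e^{2i\delta_\kappa},\tag{13}$$

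the last form being asymptotic. The convention of Refs. [3,7] adds the irrelevant constant $pM$ to every $\delta_\kappa$.

For $0<\theta\le\pi$ the scalar amplitudes are

$$f=\frac1{2ip}\sum_{l\geq0}\left[(l+1)S_{-l-1}+lS_l\right]P_l(\cos\theta),\qquad g=\frac1{2ip}\sum_{l\ge1}\left(S_{-l-1}-S_l\right)\partial_\theta P_l(\cos\theta).\tag{14}$$

As usual for long-range forces, these series are understood as Abel sums. The unpolarized intensity and the induced polarization are

$$\mathcal I=|f|^2+|g|^2,\qquad \mathcal P=\frac{2\,\Im(f^*g)}{\mathcal I}.\tag{15}$$

## 4 Boundary conditions and phase shifts

We describe the surface of a body of radius $R>r_0$ by the linear condition

$$F(R)=\mathcal R\,G(R),\qquad|\mathcal R|\le1,\tag{16}$$

with a reflection coefficient $\mathcal R$ independent of $\kappa$. This is a pointwise condition on the spinor, since the radial Dirac matrix exchanges the two angular spinors in the same way for all $\kappa$. By Eq. (2), the reflection is total exactly when $|\mathcal R|=1$. The value $\mathcal R=i$, that is $f^+=f^-$, is the MIT bag condition [16]. The condition used in Ref. [7] is antilinear, which is why the phase of the normalization constant survives there as a free parameter.

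For the solution (13) we have $F\propto G_h^*-(-1)^lS_\kappa F_h$ and $G\propto F_h^*-(-1)^lS_\kappa G_h$. Equation (16) therefore gives

$$S_\kappa=(-1)^l\,\frac{G_h^*-\mathcal RF_h^*}{F_h-\mathcal RG_h}\bigg|_{r=R}.$$

The denominator cannot vanish, because $|F_h|^2-|G_h|^2=4p$. Inserting Eq. (10), we arrive at the first result.

**Theorem 1.** *For all $R>2M$, $E>m\ge0$, $|\mathcal R|\le1$ and all $\kappa$, the exact phase shifts are given by*

$$S_\kappa=(-1)^l\,e^{2ipM}(2pR)^{-2iq}\;\frac{\mathcal R\,wX_1^*-X_2^*}{wX_1-\mathcal RX_2}\bigg|_{r=R},\tag{17}$$

*where $X_{1,2}$ are the series (8), convergent at the rate (9). Moreover,*

$$1-|S_\kappa|^2=\frac{4p\,(1-|\mathcal R|^2)}{|F_h-\mathcal RG_h|^2_{r=R}} .$$

In particular, the scattering is elastic in every partial wave when $|\mathcal R|=1$.

We next study the high partial waves. For later comparison, by a *target* we mean any one of the following.

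- (a) A body with the surface (16).
- (b) A black hole, for which $F/G\to0$ at the horizon.
- (c) A transparent star. Here $w\le1$ and $\Omega$ are positive Lipschitz functions of $\rho\geq0$ that agree with Eq. (11) outside a ball, and the solution of Eq. (12) is regular at the origin.

Put $n=|\kappa|$, $\sigma={\rm sign}\,\kappa$, $P=\sqrt{V_+V_-}$ and $\beta={\rm artanh}(mw/E)$. Define

$$(u,v)=\begin{cases}(e^{-\beta/2}f^+,\ e^{\beta/2}f^-),&\sigma=+,\\ (e^{\beta/2}f^-,\ -e^{-\beta/2}f^+),&\sigma=-.\end{cases}$$

With primes denoting $d/d\rho$, Eq. (12) becomes

$$u'=-Ku+Pv,\qquad v'=-Pu+Kv,\qquad K=\frac n\rho+\frac\sigma2\beta'.\tag{18}$$

For both signs, Eq. (13) reads $(u,v)\propto(\sin,\cos)(\Theta-\pi n/2+\delta_\kappa)$ at infinity. The quantities $\mathcal N=|u|^2+|v|^2$ and $\mathcal E=|v|^2-|u|^2$ satisfy

$$\mathcal N'=2K\mathcal E,\qquad\mathcal E'\ge2(K-P)\mathcal N,\qquad\mathcal N\ge|J|.\tag{19}$$

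Fix any radius $\rho_1$ larger than the one at which the inner condition of the target is imposed. We claim that the physical solution obeys

$$\mathcal E(\rho_1)>0\quad\text{for all sufficiently large }n\text{ and both signs }\sigma.\tag{20}$$

In case (c), $\mathcal E(0)=0$ and $K>P$ on $(0,\rho_1]$ for large $n$, so the claim follows from Eq. (19).

In case (b), $\mathcal N=|J|>0$ at the horizon. On $(M/2,\rho_1]$ we have $n/2\rho_1\le K\le Cn$ and $P\le C/(\rho-M/2)$. At $\rho_0=M/2+4C\rho_1/n$, Eq. (19) gives $\mathcal N(\rho_0)\le C'|J|$ with $C'$ independent of $n$. On $[\rho_0,\rho_1]$ we have $K-P\ge n/4\rho_1$. Hence $\mathcal E(\rho_1)\ge|J|\,[\,n(\rho_1-\rho_0)/2\rho_1-C'\,]$, which is positive for large $n$.

In case (a), let $\rho_R$ be the isotropic radius of the surface, and suppose that $\mathcal E(\rho_1)\le0$ for arbitrarily large $n$ with a fixed $\sigma$. Since $\mathcal E$ increases, $y=v/u$ then satisfies $|y|\le1$ on $[\rho_R,\rho_1]$. Integrating $y'=2Ky-P(1+y^2)$ gives

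$$y(\rho)=e^{-2\int_\rho^{\rho_1}K}\,y(\rho_1)+\int_\rho^{\rho_1}e^{-2\int_\rho^tK}\,P(1+y^2)\,dt .$$

This shows first that $y=O(1/n)$ on the inner half of the interval, and then that $n\,y(\rho_R)\to\rho_RP(\rho_R)/2\ne0$. That is impossible, because Eq. (16) makes $y(\rho_R)$ independent of $n$. The claim is proved.

Now let $\rho_*=n/2p$. For large $n$ we have $K>P$ on $[\rho_1,\rho_*]$, since $P\to p$ and $\beta'\to0$ at infinity. Thus $z=u/v$, evaluated for the physical solution at $\rho_*$, satisfies $|z|<1$.

Let $(u_h,v_h)\sim e^{i\Theta}(1,i)$ be the outgoing solution of Eq. (18), and put $y_*=v_h(\rho_*)/u_h(\rho_*)$. The physical solution is proportional to $(u_h,v_h)^*-(-1)^nS_\kappa(u_h,v_h)$, whence

$$S_\kappa=e^{2i\delta^0_\kappa}\,\frac{1-zy_*^*}{1-zy_*},\qquad\delta^0_\kappa=\frac{\pi n}2-\arg u_h(\rho_*).\tag{21}$$

The phase $\delta^0_\kappa$ depends on the target only through $M$. Current conservation gives $\Im y_*=|u_h(\rho_*)|^{-2}$. In Appendix B we show that $y_*\to2-\sqrt3$ and that $|u_h(\rho_*)|$ grows exponentially with $n$, so the fraction in Eq. (21) is exponentially close to one. We also expand $\delta^0_\kappa$ there, with the following outcome.

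**Theorem 2.** *For every target, $S_\kappa=e^{2i\delta_\kappa^0}+O(e^{-cn})$ with $c>0$, where*

$$\delta^0_\kappa=-q\ln n+\frac{d_1}n+\frac{d_2}{n^2}-\sigma\Big(\frac\lambda{2n}+\frac{d_3}{n^2}\Big)+O(n^{-3}),\tag{22}$$

$$d_1=\frac{3\pi}8M^2(5p^2+4m^2),\qquad d_3=\frac{3\pi}8M^2mE,\tag{23}$$

*and $d_2$ is a real constant independent of $\sigma$.*

The coefficients have the expected classical meaning. The constant $d_1$ gives the second-order geodesic deflection $2d_1/n^2$, and $\lambda,d_3$ match the expansion of the spin precession integral, Eq. (11) of Ref. [2]. Such post-Minkowskian terms are known [17,18]. What we need below is their validity for the exact phase shifts, at any coupling and with a controlled remainder.

## 5 Scattering intensity and polarization

Appendix C shows that $f$ and $g$, and therefore $\mathcal I$, are real-analytic on $(0,\pi]$. To find their behavior as $\theta\to0$ we put $\tau=\sin(\theta/2)$ and $L=l+\frac12$, and use the identity

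$$\sum_{l\ge0}(2l+1)\,\omega_l(\alpha)P_l(\cos\theta)=\Phi_\alpha\equiv\frac{\Gamma(1-\alpha)}{\Gamma(\alpha)}\,\tau^{2\alpha-2},\tag{24}$$

where

$$\omega_l(\alpha)=\frac{\Gamma(l+1-\alpha)}{\Gamma(l+1+\alpha)}=L^{-2\alpha}\left[1+O(L^{-2})\right].$$

For noninteger $\alpha$ with $\Re\alpha>0$, Eq. (24) is the Legendre expansion of an integrable function. It extends to $\alpha=iq$ by analytic continuation (Appendix C).

Substituting $n=L-\sigma/2$ in Eq. (22), we find that $\delta^0_\kappa=\bar\delta+\sigma\Delta$ with

$$\bar\delta=-q\ln L+\frac{d_1}L+O(L^{-2}),\qquad2\Delta=\frac{q-\lambda}L+\frac{d_1-2d_3}{L^2}+O(L^{-3}).$$

Writing $T=d_1-2d_3+2id_1(q-\lambda)$, the coefficients in Eq. (14) are therefore

$$(l+1)S_{-l-1}+lS_l=(2l+1)\left[\omega_l(iq)+2id_1\,\omega_l(iq+\tfrac12)\right]+O(L^{-1}),$$

$$S_{-l-1}-S_l=-i(2l+1)\left[(q-\lambda)\,\omega_l(iq+1)+T\,\omega_l(iq+\tfrac32)\right]+O(L^{-3}).$$

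For $\theta\le\pi/2$ one has $|P_l|\le C(1+l\theta)^{-1/2}$ and $|\partial_\theta P_l|\le Cl^2\theta(1+l\theta)^{-3/2}$ [19, Theorem 7.32.2]. The remainders thus contribute $O(\ln\tau)$ to $f$ and $O(\tau\ln\tau)$ to $g$.

The explicit terms are summed by Eq. (24) and the relation $\partial_\theta\Phi_{\alpha+1}=-\frac{\sin\theta}{2\alpha}\Phi_\alpha$. In terms of

$$f_C=\frac q{2p}\,\frac{\Gamma(1-iq)}{\Gamma(1+iq)}\,\tau^{2iq-2},\qquad e^{i\chi}=\frac{\Gamma(\frac12-iq)\,\Gamma(1+iq)}{\Gamma(\frac12+iq)\,\Gamma(1-iq)},$$

we obtain

$$f=f_C\Big[1+\frac{2d_1}qe^{i\chi}\tau+O(\tau^2\ln\tau)\Big],\tag{25}$$

$$g=\frac{\sin\theta}2f_C\Big[\Big(1-\frac\lambda q\Big)\Big(1+\frac{2d_1}qe^{i\chi}\tau\Big)+\frac{2\Lambda e^{i\chi}}{q^2(1+2iq)}\,\tau+O(\tau^2\ln\tau)\Big].\tag{26}$$

The constant

$$\Lambda=\lambda d_1-2qd_3=\frac{3\pi M^3mE}{8p}\,(p^2+2m^2)\tag{27}$$

measures the difference between the spin structures of the first two orders. It is positive whenever $m>0$.

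It follows that for every target, and for any value of the coupling $ME$,

$$\mathcal I=\frac{q^2}{4p^2\tau^4}\Big[1+\frac{4d_1}q\,\tau\cos\chi+O(\tau^2\ln\tau)\Big],\qquad\mathcal P=\frac{4\Lambda}{q^2}\,\tau^2\,\Im\frac{e^{i\chi}}{1+2iq}+O(\tau^3\ln\tau).\tag{28}$$

The first formula is the gravitational counterpart of the Bartlett–Watson expansion for Coulomb scattering [20].

## 6 Determination of the target and discussion

Let $m>0$, and consider two targets of the same mass with amplitudes $f_j,g_j$, $j=1,2$. By Theorem 2, their coefficients $S_\kappa$ differ by $O(e^{-cn})$. Hence

$$\mathcal X=f_1-f_2,\qquad\mathcal Y=\tfrac12\sin\theta\,(g_1-g_2)$$

are holomorphic functions of $\cos\theta=1-2\tau^2$ near $[-1,1]$, and $\mathcal Y$ vanishes at $\tau=0$. If both vanish identically, comparison of the Legendre coefficients shows that all the $S_\kappa$ agree.

Suppose that they do not agree. Then for some integer $N\ge0$,

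$$(\mathcal X,\mathcal Y)=(\mathcal X_0,\mathcal Y_0)\,\tau^{2N}+O(\tau^{2N+2}),\qquad(\mathcal X_0,\mathcal Y_0)\ne(0,0).$$

In the identity

$$\mathcal I_1-\mathcal I_2=2\,\Re\left[f_2(f_1-f_2)^*+g_2(g_1-g_2)^*\right]+|f_1-f_2|^2+|g_1-g_2|^2$$

the last two terms are $O(\tau^{2N})$. For $N=0$ this uses $\mathcal Y=O(\tau^2)$. Inserting Eqs. (25) and (26), we find

$$\mathcal I_1-\mathcal I_2=2\tau^{2N}\,\Re\Big\{f_C\Big[C_0\Big(1+\frac{2d_1}qe^{i\chi}\tau\Big)+C_1\tau\Big]\Big\}+O(\tau^{2N}\ln\tau),\tag{29}$$

where

$$C_0=\mathcal X_0^*+\Big(1-\frac\lambda q\Big)\mathcal Y_0^*,\qquad C_1=\frac{2\Lambda e^{i\chi}}{q^2(1+2iq)}\,\mathcal Y_0^*.$$

Because $\Lambda\ne0$, the constants $C_0$ and $C_1$ cannot both vanish. Since $f_C\propto\tau^{2iq-2}$ with $q>0$, we conclude that

$$\mathcal I_1-\mathcal I_2=\tau^\mu\left[a\cos(2q\ln\tau+\phi)+o(1)\right],\qquad a>0,\tag{30}$$

with $\mu=2N-2$ if $C_0\neq0$ and $\mu=2N-1$ otherwise. In particular, the two intensities are different.

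Assume now that two arbitrary targets have the same intensity on an interval of angles. By analyticity the intensities agree on $(0,\pi]$. The leading term in Eq. (28) shows that the masses are equal, and Eq. (30) then shows that all the $S_\kappa$ are equal.

It remains to identify the targets. Their physical solutions are proportional wherever both lie in the Schwarzschild region.

Suppose that the second target has a surface of radius $R_2$, while the first is a black hole or has a surface of radius $R_1<R_2$. By Eq. (20) applied to the first target, $\mathcal E>0$ at $r=R_2$ for large $n$ and both signs $\sigma$. However,

$$\mathcal E=\sigma\left(e^\beta|f^-|^2-e^{-\beta}|f^+|^2\right),$$

and the second surface fixes the ratio $f^+\!:f^-$ independently of $\kappa$. Thus $\mathcal E$ cannot be positive there for both signs, a contradiction. Two surfaces must therefore have the same radius, and then Eq. (16) gives the same $\mathcal R$.

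A black hole has $|S_\kappa|<1$ while a transparent star has $|S_\kappa|=1$, so these two cannot be confused. Appendix D shows that a star and a surface never have the same phase shifts, and that two stars with the same phase shifts have the same metric. This completes the proof of the main result.

**Theorem 3.** *Let $E>m>0$. If two targets of type (a), (b) or (c) have the same unpolarized intensity on some interval of angles, then they have the same mass and the same phase shifts, and they are of the same type. Two surfaces have the same $R$ and $\mathcal R$, and two stars have the same $w$ and $\Omega$. If two targets of equal mass are different, the difference of their intensities has the form (30) and changes sign infinitely often as $\theta\to0$.*

The hypothesis $m>0$ cannot be dropped. For $m=0$, the map $(f^+,f^-,\kappa)\to(f^-,-f^+,-\kappa)$ preserves Eq. (1) and turns $\mathcal R$ into $-\mathcal R$. It exchanges $S_\kappa$ with $S_{-\kappa}$, which is Minami's transformation [10] and leaves $\mathcal I$ unchanged. The surfaces $\pm\mathcal R$ then have the same intensity at all angles.

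We can now compare with the earlier formulas. The phases $\alpha_\kappa$ of Ref. [7] are fixed by Eq. (17) once $R$ and $\mathcal R$ are given, and by Theorem 3 no two radii give the same intensity of massive fermions. The model $\alpha_\kappa=\pm\pi l$ studied there has

$$\delta_\kappa={\rm const}-q\ln n-\frac q{2n}+O(n^{-2}).$$

Its $1/n$ coefficient is negative, whereas the average of this coefficient over $\sigma$ in Eq. (22) is $d_1>0$. No target of type (a)–(c) realizes that model.

The approximate black hole formula of Ref. [3] reproduces the terms $q$ and $\lambda$ of Eq. (22), but gives $\frac\pi4M^2(4p^2+3m^2)$ in place of $d_1$. At weak coupling, the $\tau^{-3}$ term of Eq. (28) contains the factor $3+3p^2/4E^2$. The second Born term of Ref. [2], whose gauge invariance was left open there, has $3+p^2/E^2$ instead. It is the former that agrees with the geodesic deflection.

## 7 Concluding remarks

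We have solved the scattering of Dirac fermions by a reflecting sphere in the Schwarzschild field without approximation. The phase shifts are given by convergent series and depend on the radius and on the reflection coefficient. For massive fermions the long-range field also supplies the phase and spin information that is missing from an unpolarized measurement, so one intensity curve at one energy identifies the target.

Theorem 3 concerns exact data, and we make no claim about stability under errors of measurement. Rotating bodies and parity-violating surfaces, which couple different partial waves, are not covered.

## Appendix A: Convergence of the Whittaker series

Let $\hat Z(t)=\sum_kc_kt^k/k!$. As an identity of formal power series, Eq. (5) is equivalent to

$$(ip-\mathsf A-t)\hat Z(t)=\int_0^t\left[\mathsf B_0-iq-1+\mathsf B_1e^{r_0(t-t')}\right]\hat Z(t')\,dt'.\tag{A1}$$

We have $(ip-\mathsf A-t)^{-1}=-\Pi/t+(1-\Pi)/(2ip-t)$. Hence $\int_0^t\hat Z\,dt'$ and $\int_0^te^{r_0(t-t')}\hat Z\,dt'$ solve a linear differential system whose only finite singularities are simple poles at $t=0$ and $t=2ip$. Formal power series solutions at a simple pole converge [21, Ch. 4]. Thus $\hat Z$ is holomorphic for $|t|<2p$ and extends to the half-plane $\Im t<p$.

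In this half-plane the inverse matrix is $O(1/|t|)$. Put $V(|t|)=|\hat Z(t)|\,e^{-r_0\max(\Re t,0)}$ along a ray from the origin. Equation (A1) gives $V(s)\le(C/s)\int_0^sV$, with $C$ independent of the ray. Integrating this inequality from $s=p/2$, we obtain for some $N_0$

$$|\hat Z(t)|\le C(1+|t|)^{N_0}e^{r_0\max(\Re t,0)},\qquad\Im t<p.\tag{A2}$$

Therefore

$$Z(r)=r\int_0^{\infty e^{-i\pi/4}}e^{-rt}\hat Z(t)\,dt$$

converges for $r>r_0$. By Eq. (A1) and the convolution theorem, $e^{ipr}r^{iq}Z$ solves Eq. (3). By Watson's lemma, $Z\to c_0$ as $r\to\infty$ in the sector $0\le\arg r\le\pi/2$.

The variable $\xi=t/(t-2ip)$ maps the half-plane onto the unit disc. Substituting $t=-2ip\,\xi/(1-\xi)$ gives $\hat Z=\sum_jb_j\xi^j$ with the coefficients (7). On the circle $|\xi|=e^{-\eta}$ we have $\Re t\le p/\sinh\eta\le p/\eta$ and $|t|\le2p/\eta$. Cauchy's inequality with $\eta=\sqrt{pr_0/j}$ and Eq. (A2) yield

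$$|b_j|\le Cj^{N_0/2}e^{2\sqrt{pr_0j}},\qquad j\geq1.$$

On the integration ray $t=(1-i)ps$, $s>0$, we have $|\xi|^{-1}\ge1+1/s$, and so $|\xi|^j\le e^{-j/(1+s)}$. For $0<r'<r$, the inequality $pr'(1+s)+j/(1+s)\ge2\sqrt{pr'j}$ then gives

$$r\int|e^{-rt}\xi^j|\,|dt|\le\frac{\sqrt2\,r}{r-r'}\,e^{pr'-2\sqrt{pr'j}}.$$

For $r'>r_0$ these two bounds justify integrating term by term, and they give the rate (9). Finally, the Laplace representation of the Whittaker function [22, §13.16] reads

$$r\int e^{-rt}\xi^j\,dt=j!\,e^{-ipr}W_{-j,\frac12}(-2ipr).$$

Hence $e^{ipr}Z=X$.

## Appendix B: Asymptotic radial functions at large angular momentum

From Eq. (11) we obtain the convergent expansions

$$P^2=p^2+\frac{2pq}\rho+\frac D{\rho^2}+\frac{D_3}{\rho^3}+\dots,\qquad\beta'=\frac{\beta_2}{\rho^2}+\frac{\beta_3}{\rho^3}+\dots,$$

with

$$D=\tfrac32M^2(5p^2+4m^2),\qquad\beta_2=\frac\lambda p,\qquad\beta_3=-\frac{M^2mE\,(p^2+2m^2)}{p^4}.$$

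The value of $D_3$ is not needed. Put $\epsilon=1/n$ and $\rho=nx/p$. Then

$$\hat P=P/p=1+\frac{\epsilon q}x+O(\epsilon^2x^{-2}),\qquad\hat K=K/p=\frac1x+O(\epsilon^2x^{-2}).$$

Both are holomorphic in $\epsilon$ and $1/x$, and $\sigma$ first enters at order $\epsilon^2$. The ratio $y=v/u$ obeys $\epsilon y_x=2\hat Ky-\hat P(1+y^2)$.

We apply the complex WKB method on the ray $\mathcal C$: $x=\frac12+se^{i\pi/4}$, $s\ge0$, which contains no turning point. We allow complex $n$, with $|n|$ large and $|\arg n|\le\pi/8$. Let $Q=(\hat K^2-\hat P^2)^{1/2}$. At $\epsilon=0$ it equals $(x^{-2}-1)^{1/2}$, which on $\mathcal C$ lies in the closed fourth quadrant, stays away from zero and tends to $-i$. Hence $\Re(ne^{i\pi/4}Q)\ge c|n|$ on $\mathcal C$.

Define

$$y_0=\frac{\hat K-Q}{\hat P},\qquad2Qy_k=\partial_xy_{k-1}+\hat P\sum_{j=1}^{k-1}y_jy_{k-j}\quad(k=1,2,3),$$

so that $y_k=O(x^{-2})$ for $k\geq1$. Writing $y=\sum_{k=0}^3\epsilon^ky_k+e$, we get $\epsilon e_x=2\tilde Qe-\hat Pe^2+\epsilon^4\varrho$, with $\tilde Q=Q+O(\epsilon)$ and $\varrho=O(x^{-2})$. The corresponding integral equation on $\mathcal C$ is

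$$e(x)=n\int_x^\infty\exp\Big(-2n\int_x^{x'}\tilde Q\Big)\big(\hat Pe^2-\epsilon^4\varrho\big)\,dx'.$$

Its kernel has a uniformly bounded $L^1$ norm, and $|x|$ increases along $\mathcal C$. The right side is therefore a contraction on a ball $|e|\le C|\epsilon|^4|x|^{-2}$, and the fixed point is holomorphic in $n$.

The resulting solution of Eq. (18) decays along $\mathcal C$, so for integer $n$ it is the outgoing solution of Appendix A. In particular, $y_*=y(\frac12)\to2-\sqrt3$. Integrating $u_x/u=-n(\hat K-\hat Py)$ with $u_h\sim e^{i\Theta}$ gives

$$\mathcal L(n)\equiv\ln u_h(\rho_*)=\frac{in}2+iq\ln n+n\int_{\mathcal C}\Big[Q-\hat P(y-y_0)+i\Big(1+\frac{\epsilon q}x\Big)\Big]dx.\tag{B1}$$

Moving the contour of the leading term to the upper side of the real axis, we find

$$\mathcal L=n\Big(\ell_0+\frac{i\pi}2\Big)+iq\ln n+O(1),\qquad\ell_0=\int_{1/2}^1\sqrt{x^{-2}-1}\,dx>0.$$

Thus $|u_h(\rho_*)|$ grows exponentially. Moreover,

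$$\delta^0=\frac{\pi n}2-\frac{\mathcal L(n)-\mathcal L(n^*)^*}{2i}=-q\ln n+O(1),$$

so for each $\sigma$ the function $e^{2i\delta^0}$ is holomorphic and bounded in the sector.

Now take $n$ real. We evaluate the contributions of Eq. (B1) to $\delta^0$ in turn.

The term $y_1$ contributes nothing. Indeed, $\hat Py_1=-\frac12\partial_x\ln(1-y_0^2)$, where $1-y_0^2$ has positive real part on $\mathcal C$ and is real at both ends.

The remainder $e$ contributes $O(n^{-3})$. The terms $y_2$ and $y_3$ contribute $a_1/n+a_2/n^2+O(n^{-3})$, where $a_1,a_2$ do not depend on $\sigma$ and $a_1$ does not depend on $M$.

For the term $Q$, put $\nu^2=n^2-D$. On $\mathcal C$ we have $P^2-K^2=U_0+U_1+O(n^{-4}x^{-4})$, with

$$U_0=p^2+\frac{2pq}\rho-\frac{\nu^2}{\rho^2},\qquad U_1=\frac{D_3-\kappa\beta_2}{\rho^3}-\frac{\kappa\beta_3}{\rho^4}=O(n^{-2}x^{-3}).$$

We linearize in $U_1$ on $\mathcal C$, making an error $O(n^{-3})$ in $\delta^0$, and then move the contour to the real axis. Only the part beyond the positive zero $\rho_t$ of $U_0$ affects the phase. Together with the explicit terms in $\delta^0$, the result is

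$$\frac{\pi n}2+\lim_{\rho\to\infty}\Big[\int_{\rho_t}^\rho\sqrt{U_0}\,d\rho-\Theta\Big]+\frac12\int_{\rho_t}^\infty\frac{U_1}{\sqrt{U_0}}\,d\rho.\tag{B2}$$

The first two terms of this expression equal

$$\frac{\pi n}2+q-\frac q2\ln(\nu^2+q^2)-\nu\Big(\frac\pi2+\arctan\frac q\nu\Big)=-q\ln n+\frac{\pi D}{4n}+\frac{\rm const}{n^2}+O(n^{-3}).$$

For the last term we use the elementary integrals

$$\int_{\rho_t}^\infty\frac{d\rho}{\rho^3\sqrt{U_0}}=\frac p{n^2}+\frac{\pi pq}{2n^3}+O(n^{-4}),\qquad\int_{\rho_t}^\infty\frac{d\rho}{\rho^4\sqrt{U_0}}=\frac{\pi p^2}{4n^3}+O(n^{-4}).$$

It then equals

$$\frac{pD_3}{2n^2}-\sigma\Big[\frac\lambda{2n}+\frac{\pi(2\lambda q+p^2\beta_3)}{8n^2}\Big]+O(n^{-3}),\qquad2\lambda q+p^2\beta_3=3M^2mE.$$

Finally, for $M=0$ the expression (B2) vanishes. In that case $u_h$ is a Riccati–Hankel function, whose phase at $p\rho=n/2$ is $\pi n/2$ up to an exponentially small term. Hence $a_1=0$. Adding the contributions gives Eqs. (22) and (23).

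## Appendix C: Analyticity of the amplitudes

Let $c(l)$ be holomorphic and polynomially bounded in the sector $|\arg(l-l_0)|\le\pi/8$, where $l_0$ is a half-integer. For $\Im\phi>0$ and $0<\Re\phi<2\pi$, Lindelöf's residue formula gives

$$\sum_{l>l_0}c(l)\,e^{il\phi}=\int\frac{c(l)\,e^{il\phi}}{e^{2\pi il}-1}\,dl,$$

the integral being taken over the boundary of the sector. It converges on the larger set $\Im\phi>-\tan(\pi/8)\min(\Re\phi,\,2\pi-\Re\phi)$. Thus $\mathcal G(z)=\sum_lc(l)z^l$ continues holomorphically across the unit circle, except at $z=1$.

By Laplace's integral for $P_l$, the Abel sum of $\sum_l c(l)P_l(\cos\theta)$ is

$$\frac1\pi\int_0^\pi\mathcal G(\cos\theta+i\sin\theta\cos\varphi)\,d\varphi.$$

For $0<\theta\le\pi$ the argument of $\mathcal G$ stays away from $1$. The sum is therefore real-analytic in $\theta$, and Abel summation commutes with $\partial_\theta$.

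By Theorem 2 and Appendix B, the coefficients in Eq. (14) are of this type up to exponentially small terms, whose sums are analytic as well. The same representation shows that the left side of Eq. (24) is holomorphic in $\alpha$ away from the positive integers.

## Appendix D: Transparent stars

We adapt the Borg–Marchenko argument in the form given by Bennewitz [23], with complex angular momentum as in Refs. [8,9]. Fix $\rho_1$ outside both targets and let $e_+=(0,1)^T$, $e_-=(1,0)^T$. For a star and $\sigma\Re\kappa\ge0$, Eq. (12) has on $(0,\rho_1]$ the solutions

$$\varphi_\sigma=(\rho/\rho_1)^{\sigma\kappa}\left[e_\sigma+O(1/\kappa)\right],\qquad\psi_\sigma=(\rho/\rho_1)^{-\sigma\kappa}\left[e_{-\sigma}+O(1/\kappa)\right],\tag{D1}$$

where $\varphi_\sigma$ is regular at the origin and $\psi_\sigma(\rho_1)=e_{-\sigma}$.

Indeed, for $\sigma=+$ the two brackets $(a,b)^T$ solve, respectively,

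$$a=\int_0^\rho(t/\rho)^{2\kappa}V_+b\,dt,\qquad b=1-\int_0^\rho V_-a\,dt,$$

$$a=1-\int_\rho^{\rho_1}V_+b\,dt,\qquad b=\int_\rho^{\rho_1}(\rho/t)^{2\kappa}V_-a\,dt.$$

The kernels are uniformly bounded. Iteration shows that the brackets are bounded and continuous in the closed half-plane and holomorphic inside it. One integration by parts gives the estimate $O(1/\kappa)$. The case $\sigma=-$ is symmetric. We shall use the fact that a bounded holomorphic function in a half-plane which vanishes at all the integers of that half-plane is identically zero.

Suppose that a star and a surface have the same $S_\kappa$. The solution for the surface, with fixed initial data at $\rho_R$, is entire in $\kappa$ and is $O((\rho_1/\rho_R)^{|\Re\kappa|})$ at $\rho_1$. Its Wronskian with $\varphi_\sigma$ at $\rho_1$, multiplied by $(\rho_R/\rho_1)^{\sigma\kappa}$, is bounded and vanishes at the integers. It therefore vanishes identically. For imaginary $\kappa$ this nonzero solution is then parallel at $\rho_1$ to both $\varphi_+$ and $\varphi_-$, which contradicts Eq. (D1) for large $|\kappa|$.

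For two stars with the same $S_\kappa$, the same reasoning gives $\varphi_\sigma^{(2)}(\rho_1)=[1+O(1/\kappa)]\,\varphi^{(1)}_\sigma(\rho_1)$ for large $|\kappa|$ in each closed half-plane. Let $\Psi_j$ be the fundamental matrices with $\Psi_j(\rho_1)=1$. The matrix $\mathsf T=\Psi_1(\rho)\Psi_2(\rho)^{-1}$ is entire in $\kappa$ and satisfies

$$\mathsf T\varphi^{(2)}_\sigma=[1+O(1/\kappa)]\,\varphi_\sigma^{(1)},\qquad\mathsf T\psi_\sigma^{(2)}=\psi^{(1)}_\sigma .$$

By Eq. (D1), $\mathsf T\to1$ as $|\kappa|\to\infty$ in both half-planes, so $\mathsf T=1$ by Liouville's theorem. The two stars thus have the same $V_\pm$. Since $V_+-V_-=2m\Omega$ and $V_++V_-=2E\Omega/w$, for $m>0$ they have the same metric.
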